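\documentclass[final]{siamltex}

\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\bA}{\bar{\mathbf A}}
\newcommand{\bB}{\bar{\mathbf B}}
\newcommand{\bC}{\bar{\mathbf C}}
\newcommand{\T}{\mathcal T}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cond}[2]{\ensuremath{(\mathrm{#1}_{#2})}}

\title{A Short Proof of the Domanov--De Lathauwer Uniqueness Theorem for the Canonical Polyadic Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domanov and De Lathauwer proved that the Canonical Polyadic Decomposition (CPD) of a third-order tensor is unique under a compound matrix condition \cond{W}{m} and an inequality between $k$-ranks. Their theorem contains that of Kruskal. Its earlier proofs rely on Kruskal's permutation lemma. We give a self-contained proof that uses neither this lemma nor any induction. It rests on one observation: however the terms of a second decomposition are split into two groups, each original term has its third vector spanned by the first group or its first vector spanned by the second group. A dimension count and a basis exchange then finish the proof. The companion theorem, which assumes a condition \cond{U}{m} in two modes, follows from the same ingredients and a counting argument of Kruskal.
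\end{abstract}

\begin{keywords}
Canonical Polyadic Decomposition, tensor rank, uniqueness, Kruskal's theorem, $k$-rank, compound matrix, basis exchange
\end{keywords}

\begin{AMS}
15A69, 15A23
\end{AMS}

\section{Introduction}
\subsection{Problem statement}
Let $\F$ be $\mathbb R$ or $\mathbb C$. For a matrix $\A$ with columns $\mathbf a_1,\dots,\mathbf a_R$ we write $r_{\A}$ for the rank and $k_{\A}$ for the $k$-rank, that is, the largest $k\le R$ such that any $k$ columns are linearly independent. For a set $P$ of column indices, $P^c$ is its complement and
$$
\spn{\A_P}:=\Span\{\mathbf a_j:\ j\in P\},\qquad \spn{\A_\emptyset}:=\{\mathbf 0\}.
$$
The number of nonzero entries of a vector $\mathbf d$ is $\omega(\mathbf d)$, and $\Diag(\mathbf d)$ is the diagonal matrix formed from $\mathbf d$. By the definition of the $k$-rank,
\begin{equation}\label{eq:few}
\text{a subspace of dimension }\delta<k_{\A}\text{ contains at most }\delta\text{ columns of }\A .
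\end{equation}

A {\em Polyadic Decomposition} (PD) of $\T\in\F^{I\times J\times K}$ is an expression
$$
\T=[\A,\B,\C]_R:=\sum_{i=1}^R\mathbf a_i\circ\mathbf b_i\circ\mathbf c_i ,
$$
where ``$\circ$'' is the outer product and the factor matrices $\A\in\F^{I\times R}$, $\B\in\F^{J\times R}$, $\C\in\F^{K\times R}$ have no zero columns.

\begin{definition}
The {\em rank} $r_{\T}$ is the least number of terms in a PD of $\T$. A PD with $r_{\T}$ terms is called {\em canonical} (a CPD). The CPD is {\em unique} if any two CPDs of $\T$ consist of the same terms up to order.
\end{definition}

The problem is to decide from $\A$, $\B$, $\C$ that $[\A,\B,\C]_R$ is the unique CPD. For $m\le R$ we consider the conditions
\begin{align}
r_{\A\Diag(\mathbf d)\B^T}\le m-1\ &\Rightarrow\ \omega(\mathbf d)\le m-1
&&\text{for all }\mathbf d\in\F^R,\tag{$\mathrm U_m$}\\
r_{\A\Diag(\mathbf d)\B^T}\le m-1\ &\Rightarrow\ \omega(\mathbf d)\le m-1
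&&\text{for all }\mathbf d\in\range(\C^T).\tag{$\mathrm W_m$}
\end{align}
Both are symmetric in $\A$ and $\B$, and \cond{U}{m} implies \cond{W}{m}.

In \cite{PartI,PartII} these conditions are written as
$(\mathcal C_m(\A)\odot\mathcal C_m(\B))\widehat{\mathbf d}^m=\mathbf 0\Rightarrow\widehat{\mathbf d}^m=\mathbf 0$.
Here $\mathcal C_m(\cdot)$ is the matrix of $m\times m$ minors, ``$\odot$'' is the columnwise Kronecker product, and $\widehat{\mathbf d}^m$ lists the products $d_{i_1}\cdots d_{i_m}$ with $i_1<\dots<i_m$. The two formulations agree. By the Cauchy--Binet formula, the entries of $(\mathcal C_m(\A)\odot\mathcal C_m(\B))\widehat{\mathbf d}^m$ are the $m\times m$ minors of $\A\Diag(\mathbf d)\B^T$, and $\widehat{\mathbf d}^m=\mathbf 0$ means that $\omega(\mathbf d)\le m-1$.

\subsection{Literature overview}
The classical result is the following.

\begin{theorem}\label{th:Kruskal}\cite{Kruskal}
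Let $\T=[\A,\B,\C]_R$ and $k_{\A}+k_{\B}+k_{\C}\ge 2R+2$. Then $r_{\T}=R$ and the CPD of $\T$ is unique.
\end{theorem}

Our subject is the main theorem of Domanov and De Lathauwer, which generalizes Theorem \ref{th:Kruskal}.

\begin{theorem}\label{th:main}\cite[Proposition 1.22]{PartII}
Let $\T=[\A,\B,\C]_R$ and $m=R-r_{\C}+2$. Suppose that
\begin{romannum}
\item $\max(\min(k_{\A},k_{\B}-1),\ \min(k_{\A}-1,k_{\B}))+k_{\C}\ge R+1$;
\item condition \cond{W}{m} holds;
\item $\A\odot\B$ has full column rank.
\end{romannum}
Then $r_{\T}=R$ and the CPD of $\T$ is unique.
\end{theorem}

The same paper contains a companion result without inequality (i).

\begin{theorem}\label{th:two}\cite[Proposition 1.26]{PartII}
Let $\T=[\A,\B,\C]_R$. Suppose that two of the following hold: \cond{U}{R-r_{\A}+2} for $(\B,\C)$; \cond{U}{R-r_{\B}+2} for $(\C,\A)$; \cond{U}{R-r_{\C}+2} for $(\A,\B)$. Then $r_{\T}=R$ and the CPD of $\T$ is unique.
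\end{theorem}

The original proofs have two stages. In \cite{PartI}, uniqueness of one factor matrix is deduced from Kruskal's permutation lemma, which is itself proved by downward induction on subspaces \cite{Kruskal,StegemanSid,Landsberg}. In \cite{PartII}, the other factor matrices are recovered. This takes a second downward induction for Theorem \ref{th:main} and a separate analysis of permutations for Theorem \ref{th:two}.

The closest later work is that of Gubkin \cite{Gubkin}. Answering a question of Lovitz and Petrov \cite[Question 38]{LP}, he proved that $r_{\T}=R$ and the CPD is unique whenever $k_{\C}\ge2$ and
$$
r_{\A\Diag(\mathbf d)\B^T}\ge\min(\omega(\mathbf d),\,R-r_{\C}+2)\qquad\text{for all }\mathbf d\in\F^R .
$$
He also noted that $\mathbf d$ may be restricted to $\range(\C^T)$. In that form his result contains Theorems \ref{th:main} and \ref{th:two}. His proof again relies on the permutation lemma; see the discussion in \cite[\S1.2]{BL}.

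Proofs that avoid the permutation lemma are known for other criteria. Rhodes \cite{Rhodes} and Blomenhofer and Lovitz \cite{BL} give such proofs of Theorem \ref{th:Kruskal}. The criterion of Lovitz and Petrov is proved by matroid methods in \cite{LP} and algorithmically by Sivan \cite{Sivan}. All these criteria require $r_{\A}+r_{\B}+r_{\C}\ge2R+2$. They therefore do not contain Theorem \ref{th:main}, which applies, for instance, to the $3\times3\times5$ tensor of rank $5$ in \cite[Example 3.4]{PartII}.

\subsection{Results and organization}
In \S\ref{sec:lemmas} we prove two short lemmas, and in \S\ref{sec:main} we derive from them the following form of Theorem \ref{th:main}.

\begin{proposition}\label{prop:main}
Let $\T=[\A,\B,\C]_R$ and $m=R-r_{\C}+2$. Suppose that $k_{\A}+k_{\C}\ge R+2$, that $k_{\B}\ge m-1$, and that \cond{W}{m} holds. Then $r_{\T}=R$ and the CPD of $\T$ is unique.
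\end{proposition}

The proof uses only elementary linear algebra and no induction. It has no separate stage for one factor matrix: the columns of $\A$ and $\C$ are identified together. To our knowledge, it is the first proof of Theorem \ref{th:main} that avoids the permutation lemma. Assumption (iii) of that theorem is not needed.

In \S\ref{sec:small} the same lemmas give the next statement, which contains Theorem \ref{th:two}.

\begin{proposition}\label{prop:small}
Let $\T=[\A,\B,\C]_R$ and $m=R-r_{\C}+2$. Suppose that $k_{\A}\ge m$, $k_{\B}\ge m-1$, $k_{\C}\ge2$, and that \cond{W}{m} holds. Then $r_{\T}=R$ and the CPD of $\T$ is unique.
\end{proposition}

For this extension we do not avoid induction: we use, and prove in full, Kruskal's counting argument. Proposition \ref{prop:small} is covered by \cite{Gubkin}, and we do not claim that \S\ref{sec:small} differs from the proof there in every step. In \S\ref{sec:cor} we recover Kruskal's theorem and the generic uniqueness result of \cite{PartII}.

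Some ingredients of the main proof have precedents. Comparing two PDs through low-rank combinations of slices is Kruskal's idea, and \cite{PartI} applies \cond{W}{m} in this way. Passing a $k$-rank bound to the second PD is a step in \cite{BCV,BL}. Eliminating a coefficient by comparing two expansions in one independent set occurs in \cite{Rhodes} and, in terms of subspaces, in \cite[Lemma 2.1]{PartII}. Our contribution is the alternative \eqref{eq:alt} below and the observation that it suffices for Theorem \ref{th:main}.

\section{Two lemmas on spans of columns}\label{sec:lemmas}
The first lemma is the only place where \cond{W}{m} is used.

\begin{lemma}\label{lem:alt}
Let $\T=[\A,\B,\C]_R=[\bA,\bB,\bC]_{\bar R}$ with $\bar R\le R$, and let $m=R-r_{\C}+2$. Suppose that $k_{\B}\ge m-1$ and that \cond{W}{m} holds. Then $r_{\bC}\ge r_{\C}$, and for every $i\in\{1,\dots,R\}$ and every $P\subseteq\{1,\dots,\bar R\}$,
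\begin{equation}\label{eq:alt}
\mathbf c_i\in\spn{\bC_P}\qquad\text{or}\qquad\mathbf a_i\in\spn{\bA_{P^c}}.
\end{equation}
\end{lemma}

\begin{proof}
Combining the frontal slices of $\T$ with coefficient vector $\mathbf x\in\F^K$ gives
\begin{equation}\label{eq:slice}
\mathbf T_{\mathbf x}:=\A\Diag(\C^T\mathbf x)\B^T=\bA\Diag(\bC^T\mathbf x)\bB^T .
\end{equation}
Suppose that $\omega(\bC^T\mathbf x)\le m-1$. Then $\mathbf T_{\mathbf x}$ has rank at most $m-1$, so by \cond{W}{m} the set $S=\{i:\mathbf c_i^T\mathbf x\ne0\}$ has at most $m-1$ elements. The vectors $\mathbf b_i$, $i\in S$, are therefore independent, and
\begin{equation}\label{eq:range}
\spn{\A_S}=\range(\mathbf T_{\mathbf x})\subseteq\Span\{\bar{\mathbf a}_j:\ \bar{\mathbf c}_j^T\mathbf x\ne0\}.
\end{equation}
In particular, $\bC^T\mathbf x=\mathbf 0$ forces $S=\emptyset$, that is, $\C^T\mathbf x=\mathbf 0$. Hence $r_{\bC}\ge r_{\C}$.

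Now let $\mathbf c_i\notin\spn{\bC_P}$. Enlarging $P$ can only shrink $\spn{\bA_{P^c}}$, so we may take $P$ maximal with this property. Then every column of $\bC$ lies in $\spn{\bC_P}+\Span\{\mathbf c_i\}$. Thus $r_{\bC}\le|P|+1$, and
$$
|P^c|\le\bar R-r_{\bC}+1\le m-1 .
$$
Choose $\mathbf x$ with $\bar{\mathbf c}_j^T\mathbf x=0$ for $j\in P$ and $\mathbf c_i^T\mathbf x\ne0$. Then \eqref{eq:range} applies and gives $\mathbf a_i\in\spn{\bA_{P^c}}$.
\end{proof}

The second lemma shows what such an alternative implies for a single pair of vectors.

\begin{lemma}\label{lem:exch}
Let $\mathbf Y$ and $\mathbf Z$ have $n$ columns each, and let $k_{\mathbf Y}\ge n-r_{\mathbf Z}+2$. Let $\mathbf a$ and $\mathbf c$ be nonzero vectors such that, for every $P\subseteq\{1,\dots,n\}$,
$$
\mathbf c\in\spn{\mathbf Z_P}\qquad\text{or}\qquad\mathbf a\in\spn{\mathbf Y_{P^c}} .
$$
Then $\mathbf a$ is a linear combination of those $\mathbf y_j$ for which $\mathbf z_j$ is a multiple of $\mathbf c$.
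\end{lemma}

\begin{proof}
The case $P^c=\emptyset$ shows that $\mathbf c\in\range(\mathbf Z)$. Complete $\mathbf c$ to a basis of $\range(\mathbf Z)$ by columns $\mathbf z_l$, $l\in P$. Since $\mathbf c\notin\spn{\mathbf Z_P}$, we can write
$$
\mathbf a=\sum_{j\in P^c}\lambda_j\mathbf y_j .
$$
Let $j\in P^c$ be such that $\mathbf z_j$ is not a multiple of $\mathbf c$. In the expansion of $\mathbf z_j$ in our basis, some $\mathbf z_l$ with $l\in P$ has a nonzero coefficient. Exchanging $\mathbf z_l$ for $\mathbf z_j$ gives another basis. For $Q=(P\setminus\{l\})\cup\{j\}$ we thus have $\mathbf c\notin\spn{\mathbf Z_Q}$, and hence $\mathbf a\in\spn{\mathbf Y_{Q^c}}$.

Both expansions of $\mathbf a$ use only the $n-r_{\mathbf Z}+2$ columns indexed by $P^c\cup\{l\}$. These are independent, so the expansions coincide. The second one omits $\mathbf y_j$. Hence $\lambda_j=0$.
\end{proof}

\section{Overall CPD uniqueness}\label{sec:main}

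{\em Proof of Proposition \ref{prop:main}.}
The inequality $k_{\A}+k_{\C}\ge R+2$ gives $k_{\C}\ge2$ and $k_{\A}\ge m$. Let $[\bA,\bB,\bC]_{\bar R}$ be any CPD of $\T$, so that $\bar R\le R$. Lemma \ref{lem:alt} applies, and in particular $\bar R\ge r_{\bC}\ge r_{\C}\ge k_{\C}$.

\begin{romannum}
\item {\em We have $\bar R=R$ and $k_{\bA}\ge m$.}
Take any $P\subseteq\{1,\dots,\bar R\}$ with $|P|=k_{\C}-2$. By \eqref{eq:few}, $\spn{\bC_P}$ contains at most $k_{\C}-2$ columns of $\C$. By \eqref{eq:alt}, $\spn{\bA_{P^c}}$ then contains $R-k_{\C}+2$ columns of $\A$, and these are independent. Therefore
$$
R-k_{\C}+2\le\dim\spn{\bA_{P^c}}\le|P^c|=\bar R-k_{\C}+2\le R-k_{\C}+2 .
$$
Equality holds throughout. So $\bar R=R$ and, since $P$ was arbitrary, $k_{\bA}\ge R-k_{\C}+2\ge m$.

\item {\em Up to order and scaling, $\bA=\A$ and $\bC=\C$.}
Let $D_i$ be the set of $j$ for which $\bar{\mathbf c}_j$ is a multiple of $\mathbf c_i$. Since $k_{\bA}\ge m\ge R-r_{\bC}+2$, Lemma \ref{lem:exch} and \eqref{eq:alt} give $\mathbf a_i\in\spn{\bA_{D_i}}$. The subsets $D_1,\dots,D_R$ of $\{1,\dots,R\}$ are nonempty because $\mathbf a_i\ne\mathbf 0$, and disjoint because $k_{\C}\ge2$. Hence they are singletons, and we may reorder the terms so that $D_i=\{i\}$. After moving scalar factors into $\bB$, we have $\bA=\A$ and $\bC=\C$.

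\item {\em Then also $\bB=\B$.}
Fix $i$, and complete $\mathbf c_i$ to a basis of $\range(\C)$ by $r_{\C}-1$ other columns of $\C$. Choose $\mathbf x$ that annihilates these columns but not $\mathbf c_i$. By \eqref{eq:slice},
$$
\sum_{l=1}^R(\mathbf c_l^T\mathbf x)\,\mathbf a_l(\mathbf b_l-\bar{\mathbf b}_l)^T=\mathbf O .
$$
At most $m-1$ of the coefficients $\mathbf c_l^T\mathbf x$ are nonzero, and the corresponding $\mathbf a_l$ are independent. Hence $\bar{\mathbf b}_i=\mathbf b_i$.\qquad\endproof
\end{romannum}

{\em Proof of Theorem \ref{th:main}.}
By symmetry we may assume that $k_{\A}\ge k_{\B}$. Assumption (i) then reads $\min(k_{\A}-1,k_{\B})+k_{\C}\ge R+1$. Thus $k_{\A}+k_{\C}\ge R+2$ and $k_{\B}\ge R-k_{\C}+1\ge m-1$, and Proposition \ref{prop:main} applies.\qquad\endproof

\section{Uniqueness when the third $k$-rank is small}\label{sec:small}
If only $k_{\C}\ge2$ is known, step (i) of \S\ref{sec:main} is not available. We replace it by the count from the proof of Kruskal's permutation lemma \cite{Kruskal,Landsberg}.

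{\em Proof of Proposition \ref{prop:small}.}
Let $[\bA,\bB,\bC]_{\bar R}$ be any CPD of $\T$. Lemma \ref{lem:alt} applies, and $r_{\bC}\ge r_{\C}\ge2$. For a subspace $E$ of $\F^K$, let $N(E)$ and $\bar N(E)$ be the numbers of columns of $\C$ and of $\bC$ that lie outside $E$.

\begin{romannum}
\item {\em If $E$ is spanned by columns of $\bC$ and $\dim E<r_{\bC}$, then $N(E)\le\bar N(E)$.}
We use downward induction on $\dim E$. If $\dim E=r_{\bC}-1$, then $\bar N(E)\le\bar R-r_{\bC}+1\le m-1<k_{\A}$. By \eqref{eq:alt} with $P=\{j:\bar{\mathbf c}_j\in E\}$, the span of $\bar N(E)$ columns of $\bA$ contains $N(E)$ columns of $\A$. The claim follows from \eqref{eq:few}.

If $\dim E\le r_{\bC}-2$, let $E_1,\dots,E_t$ be the distinct subspaces $E+\Span\{\bar{\mathbf c}_j\}$ with $\bar{\mathbf c}_j\notin E$. Then $t\ge2$. A vector outside $E$ lies in at most one $E_s$, and a column of $\bC$ outside $E$ lies in exactly one. Hence
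$$
(t-1)N(E)\le\sum_{s=1}^tN(E_s)\le\sum_{s=1}^t\bar N(E_s)=(t-1)\bar N(E).
$$

\item {\em Up to order and scaling, $\bC=\C$.}
The case $E=\{\mathbf 0\}$ gives $\bar R=R$. Then each line $E=\Span\{\bar{\mathbf c}_j\}$ contains at least as many columns of $\C$ as of $\bC$. Since $k_{\C}\ge2$, it contains exactly one of each. We may therefore assume that $\bC=\C$.

\item {\em Up to scaling, $\bA=\A$.}
Let $\mathbf c_i\notin\spn{\C_P}$, and enlarge $P$ to a maximal set $Q$ with this property. As in Lemma \ref{lem:alt}, $|Q^c|\le m-1$. By maximality, $\mathbf c_l\notin\spn{\C_Q}$ for all $l\in Q^c$, so \eqref{eq:alt} gives $\spn{\A_{Q^c}}\subseteq\spn{\bA_{Q^c}}$. The left side has dimension $|Q^c|$, so the two spaces are equal. Since $i\in Q^c\subseteq P^c$, we obtain $\bar{\mathbf a}_i\in\spn{\A_{P^c}}$. Lemma \ref{lem:exch}, applied to $\mathbf Y=\A$, $\mathbf Z=\C$, $\mathbf a=\bar{\mathbf a}_i$, $\mathbf c=\mathbf c_i$, now shows that $\bar{\mathbf a}_i$ is a multiple of $\mathbf a_i$.
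\end{romannum}
After moving scalar factors into $\bB$, step (iii) of \S\ref{sec:main} gives $\bB=\B$.\qquad\endproof

{\em Proof of Theorem \ref{th:two}.}
Condition \cond{U}{m} for a pair of matrices forces both $k$-ranks to be at least $m$. Otherwise the indicator vector $\mathbf d$ of $m$ dependent columns would violate it. After permuting the modes, we may assume \cond{U}{m} for $(\A,\B)$ with $m=R-r_{\C}+2$, and \cond{U}{R-r_{\A}+2} for $(\B,\C)$. The first condition gives \cond{W}{m} and $k_{\A},k_{\B}\ge m$. The second gives $k_{\C}\ge2$. Proposition \ref{prop:small} applies.\qquad\endproof

\section{Kruskal's theorem and generic uniqueness}\label{sec:cor}
Both results of this section need only Proposition \ref{prop:main}.

{\em Proof of Theorem \ref{th:Kruskal}.}
Let $m=R-r_{\C}+2$. Since no $k$-rank exceeds $R$, both $k_{\A}$ and $k_{\B}$ are at least $R-k_{\C}+2\ge m$. It remains to check \cond{W}{m}. If $\omega(\mathbf d)=\delta$, then Sylvester's rank inequality, applied to the columns in the support of $\mathbf d$, gives
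$$
r_{\A\Diag(\mathbf d)\B^T}\ge f(\delta):=\min(\delta,k_{\A})+\min(\delta,k_{\B})-\delta .
$$
The function $f$ is concave, $f(m)=m$, and $f(R)=k_{\A}+k_{\B}-R\ge R-k_{\C}+2\ge m$. Hence $f(\delta)\ge m$ for $m\le\delta\le R$.\qquad\endproof

\begin{corollary}\cite[Proposition 1.31]{PartII}
Let $m=R-\min(K,R)+2\le\min(I,J,R)$. Suppose that $\mathcal C_m(\A_0)\odot\mathcal C_m(\B_0)$ has full column rank for some $\A_0\in\F^{I\times R}$ and $\B_0\in\F^{J\times R}$. Then, for Lebesgue almost all $(\A,\B,\C)$, the tensor $[\A,\B,\C]_R$ has rank $R$ and a unique CPD. The same holds with the modes permuted.
\end{corollary}

\begin{proof}
A nonzero polynomial vanishes only on a null set. Applying this to minors, we see that for almost all $(\A,\B,\C)$ the matrix $\mathcal C_m(\A)\odot\mathcal C_m(\B)$ has full column rank, $k_{\A},k_{\B}\ge m$, and $k_{\C}=r_{\C}=\min(K,R)$. Then \cond{W}{m} holds and $k_{\A}+k_{\C}\ge R+2$, so Proposition \ref{prop:main} applies.
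\end{proof}

\section{Conclusion}
Condition \cond{W}{m} enters the uniqueness theorem of Domanov and De Lathauwer only through the alternative \eqref{eq:alt}. Under their $k$-rank inequality, one dimension count and one basis exchange turn this alternative into uniqueness of the CPD. The permutation lemma is thus not needed for that theorem, for Kruskal's theorem, or for the generic result. We do not know whether the induction in \S\ref{sec:small} can also be removed when the $k$-rank inequality fails.

\end{document}
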